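\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\frob}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Reel}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The optimal constant for exponential sums over definable subsets
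of prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski estimated exponential sums over subsets of $\Fp_p$ defined by a
first-order formula, with an unspecified constant depending on the
formula. We determine the size of this constant. For formulas of
quantifier rank $r$ and algebraic size $D$ it is
$\exp(D^{\Theta(2^r)})$, and for formulas of length $L$ it is
$\exp\exp\exp(\Theta(L))$. The upper bound extends to several variables
and to the counting theorem of Chatzidakis, van den Dries and Macintyre.
As an application, the shortest formula defining the interval $[0,p/2]$
in $\Fp_p$ has length of order $\log\log\log p$.
\end{abstract}

\maketitle

\section{Introduction}

Weil's theorem gives square-root cancellation in the sum of
$\chi(g(x))e(f(x)/p)$ over all residues modulo a prime $p$.
Kowalski~\cite[Th.~1]{kow} showed that the cancellation survives when $x$
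is restricted by an arbitrary first-order condition $\varphi(x)$ in the
language of rings. The sum is then at most $C\sqrt p$, where $C$ is an
unspecified function of $\varphi$ and of the degrees of $f$ and $g$.
Every subset of a given $\Fp_p$ is defined by some formula, so what the
estimate says about a given prime depends entirely on the size of $C$.

Kowalski's proof uses the description of definable sets by Chatzidakis,
van den Dries and Macintyre~\cite{cdm}. Their counting theorem was made
effective by Fried, Haran and Jarden~\cite{fhj}, using Galois
stratification~\cite{fs}. That procedure takes Galois closures and
stratifies again at each quantifier, and a direct analysis of it gives a
tower of exponentials of growing height. Benedikt and
Hrushovski~\cite{bh} bound the size of bounded existentially defined sets
by an elementary function, but show that quantifier elimination over the
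class of all finite fields has non-elementary cost.
Hrushovski~\cite{hru} extended Kowalski's theorem qualitatively, by
allowing the additive character inside the formula. We know of no earlier
bound for $C$, valid for all formulas, by a tower of fixed height.

We prove that three exponentials suffice, and that three are needed. Say
that a formula has \emph{complexity $(r,D)$} if its quantifiers are
nested to depth at most $r$, it uses at most $D$ variables, and the
degrees of its distinct polynomials add up to at most $D$ (see
Section~\ref{sec-formulas}).

\begin{theorem}\label{th-one}
Let $\varphi(x)$ have complexity $(r,D)$. Let $p$ be any prime, $\chi$ a
multiplicative character modulo $p$, and $f$, $g$ non-zero rational
functions over $\Fp_p$ with $f$ non-constant. Then
$$
\Bigl|\sum_{\substack{x\in\varphi(\Fp_p)\\ f(x),\,g(x)\text{ defined}}}
\chi(g(x))e\Bigl(\frac{f(x)}{p}\Bigr)\Bigr|
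\leq \exp\bigl(D^{6\cdot 2^r}\bigr)\,(\deg f+\deg g)\sqrt p .
$$
\end{theorem}

Only the number $6$ can be improved here, even if $p$ is taken
arbitrarily large in terms of the other data.

\begin{theorem}\label{th-sharp}
There are absolute constants $c>0$, $r_0$, $D_0$ such that the following
hold for all $D\geq D_0$.

\emph{(1)} For each $r\geq1$ there is a formula $\varphi(x)$ of
complexity $(r,D)$ such that, for every $E\geq 3$ and every large enough
prime $p$, some polynomial $f$ of degree $E$ satisfies
$$
\Bigl|\sum_{x\in\varphi(\Fp_p)}e\Bigl(\frac{f(x)}p\Bigr)\Bigr|
\geq \exp\bigl(D^{c2^r}\bigr)E\sqrt p .
$$

\emph{(2)} For each $r\geq r_0$, the same inequality holds with $f(x)=x$
and $E=1$ for some formula of complexity $(r,D)$ and some prime $p$.
\end{theorem}

The proofs also show that the best constant for formulas of length at
most $L$ is $\exp\exp\exp(\Theta(L))$. The version of
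Theorem~\ref{th-one} in several variables is stated in
Section~\ref{sec-statement}.

Kowalski's application was that a fixed formula cannot define intervals
which are long and have long complement~\cite[\S7]{kow}. We can now say
how complicated a formula defining a given interval has to be.

\begin{theorem}\label{th-interval}
Let $J\subset\Fp_p$ be the reduction of an interval, and assume that
$$
T=\min(|J|,\ p-|J|,\ \log p)\geq 16 .
$$
Allow formulas with coefficients in $\Fp_p$. The shortest formula
defining $J$ has length $\asymp\log\log T$. For $D\geq D_0$, the least
$r$ such that $J$ is defined by a formula of complexity $(r,D)$ is
$\log_2\log T+O_D(1)$.
\end{theorem}

For the upper bound, we choose all the strata beforehand, by iterating a
discriminant, without looking at the Galois covers. Their degrees are
doubly exponential in $r$. Once $p$ exceeds these degrees, all the covers
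that arise have order prime to $p$, and for such covers the strata never
need refining. Smaller primes are handled by the trivial bound. The lower
bounds come from patterns of quadratic residues. In particular, we show
that an interval of length $\log p$ suffices to define the order
$0<1<\dots<p-1$ on all of $\Fp_p$.

\medskip
\textbf{Notation.} We put $e(z)=e^{2\pi iz}$, and $p$ is always the
characteristic of $\Fp_q$. We write $[0,M)$ for $\{0,\dots,M-1\}$ or its
image in $\Fp_p$. As in~\cite{kow}, $\chi(0)=0$ unless $\chi$ is trivial,
in which case $\chi(0)=1$. The degree of a rational function on a curve
is its number of poles, with multiplicity. Implied constants are absolute
unless indicated otherwise. The coefficient field of $\ell$-adic sheaves
is identified with $\mathbf{C}$.

\section{Formulas and their complexity}\label{sec-formulas}

An atomic formula is an equation $P=0$, where $P$ is a polynomial with
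coefficients in $\Zz$ or in the finite field under consideration.
Formulas are built from these with Boolean connectives and with
quantifiers ranging over the field. If $\varphi$ has $n$ free variables,
$\varphi(\Fp_q)\subset\Fp_q^n$ is the set of tuples satisfying it. No
bound below depends on the coefficients, so all results are uniform in
parameters.

The \emph{rank} of a formula is the maximal number of nested quantifiers.
For integers $r\geq0$ and $D\geq2$, a formula has \emph{complexity
$(r,D)$} if:
\begin{itemize}
\item its rank is at most $r$;
\item it has at most $D$ distinct variables, free or bound (a variable
may be quantified repeatedly);
\item the total degrees of the distinct non-zero polynomials in it have
sum at most $D$.
\end{itemize}
The number of connectives and the total number of quantifiers are not
restricted.

The \emph{length} of a formula is its number of symbols, when polynomials
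are written with $+$, $-$, $\cdot$ and each variable or coefficient
counts as one symbol. A formula of length $L$ has complexity $(L,L)$.

\section{Exponential sums in several variables}\label{sec-statement}

Let $f=f_1/f_2$ and $g=g_1/g_2$, where
$f_1,f_2,g_1,g_2\in\Fp_q[x_1,\dots,x_n]$ have degree at most $E$, with
$E\geq1$. Let $\psi$ be a non-trivial additive character and $\chi$ a
multiplicative character of $\Fp_q$. The next result gives explicit forms
of the estimate of~\cite{cdm} and of~\cite[Th.~2]{kow}.

\begin{theorem}\label{th-several}
Let $\varphi(x_1,\dots,x_n)$ have complexity $(r,D)$, suppose that
$X=\varphi(\Fp_q)$ is not empty, and put
$$
C=\exp\bigl(D^{9\cdot2^{r+n}}\bigr).
$$
Assume that $q=p$, or that $p>ED^{3\cdot2^{r+n}}$.

\emph{(1)} There are an integer $\delta$ with $0\leq\delta\leq n$ and a
rational $\mu>0$, with numerator and denominator at most $C$, such that
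$\bigl||X|-\mu q^\delta\bigr|\leq Cq^{\delta-1/2}$.

\emph{(2)} Unless $f$ takes the same value at $|X|/C$ or more points of
$X$, we have
$$
\Bigl|\sum_{\substack{x\in X\\ f_2(x)g_2(x)\neq0}}
\psi(f(x))\chi(g(x))\Bigr|\leq CEq^{-1/2}|X| .
$$
\end{theorem}

\begin{remark}
By Theorem~\ref{th-sharp}, the constant in (2) has the optimal shape for
each fixed $n$, and also as a function of the length of $\varphi$. We do
not claim that the dependence on $n$ alone is optimal. Non-prime fields
of small characteristic are not covered.
\end{remark}

\section{Examples}\label{sec-examples}

This section contains the constructions behind the lower bounds, and the
proof of Theorem~\ref{th-sharp}~(1).

\begin{example}\label{ex-short}
Short intervals can be defined by repeated squaring, in the manner of
Fischer and Rabin~\cite{fr}. For an integer $B\geq2$, put
$$
\eta_0(x,y):\ \prod_{0\leq i<B}(y-Bx-i)=0,\qquad
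\eta_{k+1}(x,y):\ \exists z\,\bigl(\eta_k(x,z)\wedge\eta_k(z,y)\bigr),
$$
where the two copies of $\eta_k$ are obtained by permuting the three
variables $x,y,z$. By induction, $\eta_k(x,y)$ says that
$y-Mx\in[0,M)$, where $M=B^{2^k}$. It has complexity $(k,6B)$. For $B=2$
it is equivalent to a formula of length $O(k+1)$, since the recursion can
also be written
$$
\exists z\,\forall u\,\forall v\,
\bigl(((u=x\wedge v=z)\vee(u=z\wedge v=y))\ra\eta_k(u,v)\bigr).
$$

Now let $\theta$ be a fixed formula in the language of rings with an
extra unary predicate $I$. Replace each occurrence $I(t)$ by
$\exists x\exists y\,(x=0\wedge y=t\wedge\eta_k(x,y))$, with $x,y,z$ new
variables. This shows:
\begin{itemize}
\item[($*$)] With $I=[0,B^{2^k})$, the formula $\theta$ is equivalent to
a ring formula of complexity $(k+c_\theta,c_\theta B)$, where the integer
$c_\theta$ depends only on $\theta$. If $B=2$, it is also equivalent to
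one of length $O_\theta(k+1)$.
\end{itemize}
\end{example}

\begin{example}\label{ex-bent}
For $p$ odd, let $\lambda(x)=1$ if $x\in\Fp_p$ is a square (possibly $0$)
and $\lambda(x)=0$ otherwise. It is a standard consequence of Weil's
bound that, for distinct $a_1,\dots,a_k\in\Fp_p$ and any
$b_i\in\{0,1\}$,
\begin{equation}\label{eq-pattern}
|\{t\in\Fp_p\mid \lambda(t+a_i)=b_i\text{ for all }i\}|
=2^{-k}p+O(k\sqrt p).
\end{equation}
Consider the set
$$
X_m=\Bigl\{x\in\Fp_p\ \Big|\ \sum_{0\leq i<m}
\lambda(x+2i)\lambda(x+2i+1)\text{ is even}\Bigr\}.
$$
It is defined by a Boolean combination of the formulas
$\exists z\ z^2=x+i$, of complexity $(1,4m)$. If $p$ is large in terms of
$m$ and $I=[0,m)$, then by~\eqref{eq-pattern} we have $x\in X_m$ if and
only if there exists $t$ with $\lambda(t)=\lambda(t+m)$ and
$$
\lambda(t+i+1)\equiv\lambda(t+i)+\lambda(x+2i)\lambda(x+2i+1)\pmod 2
\quad\text{for all }i\in I .
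$$
Since $m$ is the only element with $m\notin I$ and $m-1\in I$, this is a
fixed formula $\theta$ to which ($*$) applies.
\end{example}

The next proof uses Larsen's idea of finding a monodromy group from a
fourth moment, as developed by Katz~\cite{mmp}.

\begin{proposition}\label{pr-bent}
Let $m\geq1$ and $E\geq3$. For every large enough prime $p$, there is a
polynomial $f=x^E+ax^2+bx$ over $\Fp_p$ with
$|\sum_{x\in X_m}e(f(x)/p)|\geq(2^{m-4}-1)E\sqrt p$.
\end{proposition}

\begin{proof}
In this proof, implied constants may depend on $m$ and $E$. Let $\chi_2$
be the quadratic character and $\psi(x)=e(x/p)$. For
$\sigma\subset[0,2m)$ put
$$
g_\sigma(x)=\prod_{i\in\sigma}(x+i),\qquad
T_\sigma(a,b)=\sum_{x\in\Fp_p}\chi_2(g_\sigma(x))\psi(f(x)).
$$
For $uv\neq0$ we have
$(-1)^{\lambda(u)\lambda(v)}=\frac12(1-\chi_2(u)-\chi_2(v)-\chi_2(uv))$.
Hence there are signs $s_\sigma$, independent of $p$, with
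$$
\sum_{x\in X_m}\psi(f(x))=(\tfrac12+2^{-m-1})T_\emptyset
+2^{-m-1}\sum_{\sigma\neq\emptyset}s_\sigma T_\sigma+O(1).
$$
We have $|T_\emptyset|\leq(E-1)\sqrt p$, and there are $4^m-1$ other
terms. So it is enough to find $(a,b)$ with
\begin{equation}\label{eq-aligned}
s_\sigma\Reel T_\sigma(a,b)\geq\tfrac14E\sqrt p
\qquad\text{for all }\sigma\neq\emptyset .
\end{equation}

Let $\sigma\neq\emptyset$. The sheaf
$\mathcal L_{\psi(f)}\otimes\mathcal L_{\chi_2(g_\sigma)}$ has
non-trivial tame ramification at the zeros of $g_\sigma$, and Swan
conductor $E$ at infinity for every $(a,b)$. By Deligne's semicontinuity
theorem~\cite{laumon} and by~\cite[3.2.3]{weilii}, its groups $H^1_c$,
twisted by $1/2$, form a lisse sheaf $V_\sigma$ on the $(a,b)$-plane. It
is pure of weight $0$, of rank $n_\sigma=E+|\sigma|-1\geq E$, with trace
function $-T_\sigma/\sqrt p$. Let $G\subset\prod GL(V_\sigma)$ be the
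geometric monodromy group of $\bigoplus V_\sigma$. It is
reductive~\cite[3.4.1]{weilii}. We claim that
$G\supset\prod SL(V_\sigma)$ if $p$ is large.

Form the same sums over an extension $\Fp_q$ of $\Fp_p$. The equations
$x_1+x_2=y_1+y_2$ and $x_1^2+x_2^2=y_1^2+y_2^2$ force
$\{x_1,x_2\}=\{y_1,y_2\}$. So orthogonality and Weil's bound give
$$
\frac1{q^4}\sum_{a,b\in\Fp_q}|T_\sigma|^2|T_\tau|^2
=1+\Bigl(\frac1q\sum_{x\in\Fp_q}\chi_2(g_\sigma g_\tau(x))\Bigr)^2
+O(q^{-1})=1+\delta_{\sigma\tau}+O(q^{-1}).
$$
By the trace formula and~\cite[3.3.1]{weilii}, the upper limit of the
left side is the dimension of the space of $G$-invariants in
$\End V_\sigma\otimes\End V_\tau$. Therefore the representations
$\mathfrak{pgl}(V_\sigma)$ of $G$ are irreducible and pairwise
non-isomorphic. The image of the Lie algebra of $G$ in their direct sum
is a subrepresentation, so it is the sum of some of them.

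Suppose it omits $\mathfrak{pgl}(V_\sigma)$. Then $G$ acts on this space
through a finite group. By Jordan's theorem, that group has an abelian
normal subgroup of index $O(1)$, hence of index less than $p$. The plane
over $\overline{\Fp}_p$ has no non-trivial connected Galois \'etale cover
of degree prime to $p$, so the group is abelian. This contradicts
irreducibility. So the image is the whole direct sum, and taking
commutators proves the claim.

The Frobenius eigenvalues at $(a,b)\in\Fp_p^2$ define a conjugacy class
$\vartheta(a,b)$ in $K=\prod U(n_\sigma)$. Let $\Lambda$ be an
irreducible representation of $K$ which is non-trivial on
$K'=\prod SU(n_\sigma)$. The associated sheaf has no geometric
invariants, by the claim. Its Betti numbers are bounded independently of
$p$. Indeed, it is a direct summand of a tensor product of sheaves
$V_\sigma$ and of their duals, which are obtained by replacing $\psi$ by
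$\overline\psi$. By the K\"unneth formula, the cohomology of this product
is that of an exponential sum with degrees and number of variables
independent of $p$, to which~\cite[Th.~12]{betti} applies. Hence the mean
of $\Tr\Lambda(\vartheta(a,b))$ is $O_\Lambda(p^{-1/2})$.

For a continuous class function $\Phi$ on $K$, let
$\Phi'(u)=\int_{K'}\Phi(uv)\,dv$. By the Peter--Weyl theorem, the mean of
$(\Phi-\Phi')(\vartheta(a,b))$ tends to $0$ as $p\ra\infty$. Take
$$
\Phi(u)=\prod_{\sigma\neq\emptyset}
\max\bigl(0,\,-s_\sigma\Reel\Tr u_\sigma-n_\sigma/4\bigr).
$$
Each coset of $SU(n_\sigma)$ contains $n_\sigma\geq3$ equally spaced
scalars $\zeta$, and one of them has $-s_\sigma\Reel\zeta\geq1/2$. So
$\Phi'$ is positive, and has a positive minimum on $K$. For large $p$ we
thus have $\Phi(\vartheta(a,b))>0$ for some $(a,b)$, which
gives~\eqref{eq-aligned}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp} (1)]
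Let $c_1=c_\theta$ for the formula of Example~\ref{ex-bent}. If
$r\geq c_1$, take $m=\lfloor D/c_1\rfloor^{2^{r-c_1}}$. If $1\leq r<c_1$,
take $m=\lfloor D/4\rfloor$. In both cases one formula of complexity
$(r,D)$ defines $X_m$ for all large $p$. If $D_0$ is large, then
$m\geq D^{2^{r-c_1-1}}$ and $2^{m-4}-1\geq\exp(\sqrt m)$. Now apply
Proposition~\ref{pr-bent}.
\end{proof}

Taking $m=2^{2^k}$ gives formulas of length $O(k)$. This proves the lower
bound in terms of length stated after Theorem~\ref{th-sharp}.

\section{Geometric decomposition of definable sets}\label{sec-decomp}

Fix $\Fp_q$ and variables $x_1,\dots,x_D$. A \emph{base} is a smooth
connected affine $\Fp_q$-scheme $S=\spec A$. A \emph{cover} of $S$ is a
continuous surjection from $\pi_1(S)$ to a finite group $G$ \emph{of
order prime to $p$}, and its order is $|G|$. Each $y\in S(\Fp_q)$ has a
Frobenius class $\frob_y$ in $G$. We use two standard results.

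\emph{Abhyankar's lemma}~\cite[XIII, 5.3]{sga1}. Let $R$ be a strictly
henselian regular local ring of residue characteristic $p$, and let
$\tau$ be part of a regular system of parameters. A connected Galois
\'etale covering of $\spec R[1/\tau]$, of degree $\nu$ prime to $p$, is
obtained by adjoining $\tau^{1/\nu}$.

\emph{The Riemann Hypothesis for curves}, with the Euler--Poincar\'e
formula (see~\cite[Ch.~2--3]{gkm}). Let $U/\Fp_q$ be a smooth affine
geometrically connected curve of genus $\mathsf g$, with $z$ geometric
punctures. If $\mathcal F$ is a lisse sheaf on $U$ with finite monodromy
and no geometric invariants, then
\begin{equation}\label{eq-rh}
\Bigl|\sum_{x\in U(\Fp_q)}\Tr(\frob_x\mid\mathcal F)\Bigr|\leq
\bigl((2\mathsf g-2+z)\operatorname{rank}\mathcal F
+\operatorname{Swan}\mathcal F\bigr)\sqrt q,
\end{equation}
where $\operatorname{Swan}\mathcal F$ is the sum of the Swan conductors.

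We also note that if a class function on $G$ is expanded in irreducible
characters as $c=\sum_\pi\hat c(\pi)\Tr\pi$, then by Cauchy's inequality
\begin{equation}\label{eq-cauchy}
\sum_\pi|\hat c(\pi)|\dim\pi\leq|G|^{1/2}\max|c| .
\end{equation}

\medskip
We first construct the strata. The construction and
Lemma~\ref{lm-lift} adapt Lazard's cylindrical decomposition of real
space. The use of test curves and of Puiseux series with parameters is
taken from its proof by McCallum, Parusi\'nski and Paunescu~\cite{mpp}.

For a non-zero polynomial or Laurent series $F$ in $\eps$ over a domain,
let $\ini(F)$ be the coefficient of the lowest power of $\eps$. This is
multiplicative, and a Laurent series is invertible if and only if
$\ini(F)$ is. Let $P\in\Fp_q[x_1,\dots,x_D]$ be non-zero and let
$S=\spec A$ be a base. We call $a\in A^D$ \emph{$P$-regular} on $S$ if
there is $\gamma\in(\eps\Fp_q[\eps])^D$ such that
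$$
P(a+\gamma)\neq0\quad\text{and}\quad \ini P(a+\gamma)\in A^\times .
$$
This notion has the following two properties.
\begin{itemize}
\item[(R1)] If $a$ is $P$-regular and $F$ divides a power of $P$, then
$a$ is $F$-regular with the same $\gamma$. In particular $F(a)$ is zero
or a unit.
\item[(R2)] If $\deg P\leq d$, then for any $a\in A^D$ there is a
polynomial $u$ of degree at most $d$ such that $u(a)\neq0$ and $a$ is
$P$-regular on $\spec A[1/u(a)]$.
\end{itemize}
The first follows from multiplicativity. For the second, take
$\gamma_i=\eps^{(d+1)^{i-1}}$. The monomials in the Taylor expansion of
$P$ at $a$ then receive distinct powers of $\eps$, and
$u(a)=\ini P(a+\gamma)$ is one of the Taylor coefficients.

Assume now that $P$ is squarefree, divisible by $x_1\cdots x_D$, and of
degree at most $d<p$. Let $P^{(i)}$ be the product of the irreducible
factors of $P$ which involve $x_i$. Let $R_i$ be the resultant of
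$P^{(i)}$ and $\partial P^{(i)}/\partial x_i$ with respect to $x_i$. Up
to sign, $R_i$ is the product of the leading coefficient and the
discriminant of $P^{(i)}$. It is non-zero because $d<p$, and its degree
is at most $d(d-1)$. Define
$$
P^*=\text{the product of the distinct irreducible factors of }
PR_1\cdots R_D .
$$
Then $\deg P^*\leq Dd^2$. The leading coefficient and the discriminant of
$P$ with respect to each $x_i$ divide a power of $P^*$.

Call a non-constant $Q\in A[t]$ \emph{admissible} if
$Q=uQ_1^{m_1}\cdots Q_s^{m_s}$, where $u\in A^\times$, $m_\alpha\geq1$,
the $Q_\alpha$ are monic and irreducible, and the discriminant of
$Q_1\cdots Q_s$ is a unit. Then $\Aa^1_S$ is partitioned into the
\emph{pieces}
$$
S_0=\spec A[t,1/Q],\qquad
S_\alpha=\spec A[t]/(Q_\alpha)\quad(1\leq\alpha\leq s).
$$
All are bases, and $S_\alpha\ra S$ is finite \'etale for $\alpha\geq1$.

\begin{lemma}\label{lm-lift}
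Let $a$ be $P^*$-regular on $S$. Fix $i$, and let $a\langle t\rangle$ be
$a$ with its $i$-th entry replaced by $t$. There is
$F\in\Fp_q[x_1,\dots,x_D]$ of degree at most $d$ such that
$Q=F(a\langle t\rangle)$ is admissible and $a\langle t\rangle$ is
$P$-regular on every piece.
\end{lemma}

\begin{proof}
Take $\gamma$ as in the definition of $P^*$-regularity, and replace its
$i$-th entry by $0$. This does not affect polynomials free of $x_i$. So,
by (R1), the leading coefficient and the discriminant of
$\Pi(t)=P(a\langle t\rangle+\gamma)$ are units of $A((\eps))$. Write
$$
\Pi(t)=\eps^m(Q(t)+O(\eps)),\qquad 0\neq Q\in A[t],
$$
and let $F$ be the coefficient of $\eps^m$ in $P(x+\gamma)$.

Let $\hat A\supset A$ be the completed local ring of
$S\otimes\overline{\Fp}_q$ at a closed point. The splitting covering of
$\Pi$ over $\hat A((\eps))$ is \'etale, of degree dividing $d!$. By
Abhyankar's lemma for $\hat A[[\eps]]$, the roots $\tau_l$ of $\Pi$ lie
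in $\hat A((\eps^{1/d!}))$. Their differences are units of this ring. One
root is $0$, since $x_i\mid P$, so the others are units as well.

If $\tau_l$ has negative order, then $\ini(t-\tau_l)=-\ini(\tau_l)$ is a
unit of $\hat A$. Otherwise $\ini(t-\tau_l)=t-\tau_l(0)$. Multiplying, we
get
$$
Q=u\prod_{\operatorname{ord}\tau_l\geq0}(t-\tau_l(0)),\qquad
u\in\hat A^\times,
$$
where each difference $\tau_l(0)-\tau_{l'}(0)$ is zero or a unit of
$\hat A$. The product contains the factor $t$. This holds at every closed
point, so the leading coefficient $u$ is a unit of $A$. Since $A$ is
normal, the distinct monic irreducible factors $Q_\alpha$ of $Q$ over the
fraction field lie in $A[t]$. They are separable as $d<p$. The roots of
their product are therefore the distinct $\tau_l(0)$, each taken once,
and its discriminant is a unit at every closed point. So $Q$ is
admissible.

On $S_0$, regularity holds with $\gamma$ itself. On $S_\alpha$, for
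$\alpha\geq1$, the functions $Q_\alpha'(t)$ and $Q_\beta(t)$,
$\beta\neq\alpha$, are units. Hence
\begin{equation}\label{eq-mult}
Q(t+\eps)=\eps^{m_\alpha}(\text{unit}+O(\eps))\quad\text{on }S_\alpha .
\end{equation}
Let $\gamma'$ be $\gamma(\eps^{d+1})$ with its $i$-th entry replaced by
$\eps$. Then
$P(a\langle t\rangle+\gamma')=\eps^{m(d+1)}(Q(t+\eps)+O(\eps^{d+1}))$.
Since $m_\alpha\leq d$, this proves regularity on $S_\alpha$.
\end{proof}

The next lemma is the usual elimination step of Galois
stratification~\cite{fs}. What matters here is that it holds over the
whole of $S$.

\begin{lemma}\label{lm-fibres}
Let $Q$ be admissible of degree at most $d<p$. Suppose that each piece
$S_\alpha$ has a cover, with group $G_\alpha$ of order at most $N$. Then
$S$ has a cover, with group $G$ of order at most $N^{d+1}d^d$, with the
following property. For each $\alpha$ and each class function $c\geq0$ on
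$G_\alpha$, there is a class function $\bar c\geq0$ on $G$ such that the
sums
$$
\Sigma(y)=\sum_{x\in S_\alpha(\Fp_q),\ x\mapsto y}c(\frob_x),
\qquad y\in S(\Fp_q),
$$
satisfy:

\emph{(1)} If $\alpha\geq1$, then $\Sigma(y)=\bar c(\frob_y)$. Each value
of $\bar c$ is a sum of at most $\deg Q_\alpha$ values of $c$.

\emph{(2)} If $\alpha=0$, then
$|\Sigma(y)-q\bar c(\frob_y)|\leq2d\sqrt{Nq}\,\max c$, and $\Sigma(y)=0$
whenever $\bar c(\frob_y)=0$. For some $h\leq N$, each value of $\bar c$
is the average of $h$ values of $c$.
\end{lemma}

\begin{proof}
Let $Y_\alpha\ra S_\alpha$ be the Galois covering with group $G_\alpha$,
and $z_\alpha=\deg Q_\alpha$.

Let $\alpha\geq1$. A geometric fibre of $Y_\alpha\ra S$ is a free
$G_\alpha$-set with $z_\alpha$ orbits. The group $\pi_1(S)$ acts on it
through its automorphism group, which has order
$|G_\alpha|^{z_\alpha}z_\alpha!$, prime to $p$. The rational points $x$
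above $y$ correspond to the orbits preserved by $\frob_y$, and the action
on such an orbit gives the class $\frob_x$. This defines $\bar c$ and
proves (1).

Let $\alpha=0$, and let $\overline Y$ be the normalization of $\Pp^1_S$
in $Y_0$. The divisor $\Pp^1_S-S_0$ is finite \'etale over $S$. So a
local equation $\tau$ for it is an \'etale coordinate relative to $S$. By
Abhyankar's lemma, $\overline Y$ is, \'etale locally along this divisor,
a disjoint union of coverings $w^\nu=\tau$. Hence $\overline Y\ra S$ is
smooth and proper, and $Y_0$ is dense in every fibre. In the Stein
factorization $\overline Y\ra S'\ra S$, the map $S'\ra S$ is therefore
finite \'etale~\cite[X, 1.2]{sga1}. Its geometric fibres are the sets of
connected components of the geometric fibres of $Y_0\ra S$.

The group $G_0$ acts on the connected scheme $S'$, transitively on these
fibres. So $S'\ra S$ is Galois, with group $G_0/H$ for a normal subgroup
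$H$, and $H$ is the stabilizer of every one of the components. Thus $H$
is the geometric monodromy group on \emph{every} fibre of $S_0\ra S$.
Moreover $Y_0/H=S_0\times_SS'$, so $\frob_x$ maps to $\frob_y$ in $G_0/H$
when $x\mapsto y$.

Let $\bar c$ be the average of $c$ over cosets of $H$. All of (2) except
the inequality is now clear. The difference $c-\bar c$ is the part of the
expansion of $c$ coming from those $\pi$ which have no $H$-invariants.
These are tame on the fibre, which is $\Pp^1$ minus at most $d+1$ points.
By~\eqref{eq-rh} and~\eqref{eq-cauchy} they contribute at most
$d\sqrt{Nq}\max c$. The fibre has between $q-d$ and $q$ rational points,
and the inequality follows.

Finally, let $G$ be the image of $\pi_1(S)$ in the product of $G_0/H$ and
the automorphism groups above. Its order is prime to $p$ and at most
$N\prod N^{z_\alpha}z_\alpha!\leq N^{d+1}d^d$.
\end{proof}

For $j\geq0$ put
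$$
d_j=D^{3\cdot2^j-1},\qquad N_j=\exp(d_j^2).
$$
Then $d_0=D^2\geq 2D$ and $d_{j+1}=Dd_j^2$. From these one checks that
\begin{gather}
(N_j^{d_j+1}d_j^{d_j})^D\leq N_{j+1},\qquad 4d_j^2N_j^3<N_{j+1},
\label{eq-rec}\\
\prod_{i<j}(d_i+1)\leq d_j,\qquad \prod_{i<j}N_i\leq N_j .
\label{eq-prod}
\end{gather}
Let $\varphi$ have complexity $(r,D)$, and let $\mathcal P$ be the set of
its polynomials, viewed over $\Fp_q$. Let $P_0$ be the product of the
distinct irreducible factors of $x_1\cdots x_D$ and of the non-zero
members of $\mathcal P$. Put $P_{j+1}=P_j^*$ as long as $p>d_j$. Then
$\deg P_j\leq d_j$.

\begin{theorem}\label{th-decomp}
Assume $p>d_j$ and $q\geq N_j$, and let $a$ be $P_j$-regular on a base
$S$. Then $S$ has a cover of order at most $N_j$ with the following
property. For every formula $\phi$ of rank at most $j$, with variables
among $x_1,\dots,x_D$ and polynomials in $\mathcal P$, the truth value of
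$\phi(a(y))$ in $\Fp_q$, for $y\in S(\Fp_q)$, depends only on $\frob_y$.
\end{theorem}

\begin{proof}
By (R1), atomic formulas have constant truth value on $S$. This settles
$j=0$.

Assume the result for $j$, and consider $j+1$. A formula of rank at most
$j+1$ is a Boolean combination of atomic formulas and of formulas
$\exists x_i\,\phi$ with $\phi$ of rank at most $j$. Fix $i$, and apply
Lemma~\ref{lm-lift} to $P_j$. By induction, each piece has a cover of
order at most $N_j$ which decides all such $\phi$ at $a\langle t\rangle$.
Lemma~\ref{lm-fibres} then gives a cover of $S$, independent of $\phi$.

Given $\phi$ and a piece, let $c$ be the indicator function of the
Frobenius classes of those points of the piece at which $\phi$ holds.
Then $\Sigma(y)>0$ if and only if $\bar c(\frob_y)>0$. This is clear for
$\alpha\geq1$. For $\alpha=0$, a non-zero value of $\bar c$ is at least
$1/N_j$, and $q/N_j>2d_j\sqrt{N_jq}$ by~\eqref{eq-rec}. The pieces
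partition $\Aa^1_S$, so $\frob_y$ decides $\exists x_i\,\phi$.

It remains to take the image of $\pi_1(S)$ in the product of the $D$
groups obtained as $i$ varies. Its order is at most $N_{j+1}$
by~\eqref{eq-rec}.
\end{proof}

\section{Estimates deduced from the decomposition}\label{sec-estimates}

\begin{lemma}\label{lm-curve}
Let $U$ be a curve as in~\eqref{eq-rh}, with a cover of order at most
$N$, and let $c$ be a class function with $|c|\leq1$. Let $f$ be regular
on $U$ with $0<\deg f<p$, and let $g$ be invertible on $U$. Then
$$
\Bigl|\sum_{x\in U(\Fp_q)}c(\frob_x)\psi(f(x))\chi(g(x))\Bigr|
\leq(2\mathsf g-2+z+\deg f)\sqrt{Nq}.
$$
\end{lemma}

\begin{proof}
For each irreducible $\pi$, the sheaf $\pi\otimes\mathcal L_{\chi(g)}$ is
tame. The poles of $f$ have order prime to $p$. So at each pole, wild
inertia acts on
$\pi\otimes\mathcal L_{\chi(g)}\otimes\mathcal L_{\psi(f)}$ by a
non-trivial character. This sheaf therefore has no geometric invariants,
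and its Swan conductors add up to $\dim\pi\cdot\deg f$.
Apply~\eqref{eq-rh} and~\eqref{eq-cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-one}]
Write $d=d_r$, $N=N_r$ and $E=\deg f+\deg g$. We prove the slightly
stronger bound $NE\sqrt p$. It is trivial if $p<N$ or $p\leq\deg f$, so
assume otherwise. Then also $p>d$.

By (R2), the tuple $(x,0,\dots,0)$ is $P_r$-regular on
$S=\spec\Fp_p[x,1/u]$ for some $u$ of degree at most $d$. By
Theorem~\ref{th-decomp}, the indicator function of $\varphi(\Fp_p)$ on
$S(\Fp_p)$ has the form $c(\frob_x)$, for a cover of order at most $N$.
Apply Lemma~\ref{lm-curve} to $S$ with the poles of $f$ and the zeros and
poles of $g$ removed. Counting the omitted terms trivially, we find that
the sum is at most
$$
(d+2E)\sqrt{Np}+d+E\leq NE\sqrt p .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor-gap}
If $\varphi(x)$ has complexity $(r,D)$ and $p\geq N_r^4$, then either
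$|\varphi(\Fp_p)|\leq d_r$ or $|\varphi(\Fp_p)|\geq p/(2N_r)$.
\end{corollary}

\begin{proof}
Keep the notation above. The polynomial $u$ produced by (R2) is divisible
by $x$, so it is admissible over $\spec\Fp_p$. If $\varphi(\Fp_p)$ does
not meet $S$, it has at most $d$ elements. Otherwise
Lemma~\ref{lm-fibres}~(2) shows that it has at least
$p/N-2d\sqrt{Np}\geq p/(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-several}]
Now write $d=d_{r+n}$ and $N=N_{r+n}$, so that $n\leq d$ and
$C\geq N^{8d}$. If $q<4N^4$, then (1) holds with $\delta=0$ and
$\mu=|X|$, and (2) is trivial. So assume $q\geq4N^4$. Then $p>d$.

\emph{The cells.} By (R2), the zero tuple is $P_{r+n}$-regular on
$S^{(0)}=\spec\Fp_q$. Apply Lemma~\ref{lm-lift} with $i=1,\dots,n$ in
turn, each time to all the pieces found so far. By~\eqref{eq-prod}, this
partitions $\Aa^n$ into at most $d$ \emph{cells}. Each cell is the top of
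a tower
$$
S=S^{(n)}\ra\dots\ra S^{(0)},\qquad S^{(j)}\subset\Aa^j,
$$
and $(x_1,\dots,x_j,0,\dots,0)$ is $P_{r+n-j}$-regular on $S^{(j)}$. Here
$S^{(j)}$ is a piece for a polynomial $F_j(x_1,\dots,x_j)$ of degree at
most $d_{r+n-j}$.

Let $\Omega$ be the set of $j$ for which it is the open piece. Then
$(x_j)_{j\in\Omega}$ is an \'etale map from $S$ to $\Aa^{|\Omega|}$, with
fibres of size at most $d$. Also $S$ is open and closed in the set
$$
\{F_j\neq0\text{ for }j\in\Omega,\quad F_j=0\text{ for }j\notin\Omega\}.
$$
So its closure has degree at most $d$, by B\'ezout's inequality.

\emph{Proof of} (1). Let $S$ be a cell of dimension $\kappa$. By
Theorem~\ref{th-decomp}, the indicator function of $X$ on $S(\Fp_q)$ is
$c_n(\frob_x)$, for a cover of order at most $N_r$. Apply
Lemma~\ref{lm-fibres} down the tower, with trivial covers on the other
pieces, and put $c_{j-1}=\bar c_j$. Then $c_j$ belongs to a cover of
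$S^{(j)}$ of order at most $N_{r+n-j}$, and $c_j\leq d$.
By~\eqref{eq-prod}, the value $\mu_S$ of $c_0$ at Frobenius is a rational
number with denominator at most $N$. Consider the quantities
$$
q^{\kappa-\dim S^{(j)}}\sum_{y\in S^{(j)}(\Fp_q)}c_j(\frob_y).
$$
Those for $j$ and $j-1$ are equal if $j\notin\Omega$, and differ by at
most $2d^3\sqrt Nq^{\kappa-1/2}$ if $j\in\Omega$. Since
$2nd^3\leq\sqrt N$, we get
$$
\bigl||X\cap S|-\mu_Sq^\kappa\bigr|\leq Nq^{\kappa-1/2}.
$$
If $S$ contains a point of $X$, then Lemma~\ref{lm-fibres} shows that
each $c_j$ is positive at the image of that point. So $\mu_S\geq1/N$, and
$|X\cap S|\geq q^\kappa/(2N)$.

Let $\delta$ be the largest dimension of a cell meeting $X$, and let
$\mu$ be the sum of the $\mu_S$ over the cells of that dimension which
meet $X$. Then $\mu\leq d^2$, and its denominator is at most $N^d$. The
cells of smaller dimension have at most $d^2q^{\delta-1}$ rational points
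in all. This proves (1), and also
\begin{equation}\label{eq-size}
q^\delta/(2N)\leq|X|\leq d^2q^\delta .
\end{equation}

\emph{Proof of} (2). We may assume that $\sqrt q>CE$, and then $p>dE$ in
both cases of the hypothesis. Assume that $f$ takes every value fewer
than $|X|/C$ times on $X$. If $\delta=0$, the sum is then empty
by~\eqref{eq-size}. So let $\delta\geq1$.

Let $S$ be a cell of dimension $\delta$ which meets $X$, and on which
$f_2$ does not vanish identically. Being smooth and connected with a
rational point, $S$ is geometrically irreducible. By B\'ezout's
inequality and the bound $|V(\Fp_q)|\leq q^{\dim V}\deg V$ for affine
varieties, a polynomial of degree $\nu$ which is non-zero on $S$ has at
most $d\nu q^{\delta-1}$ zeros in $S(\Fp_q)$. If $f$ were constant on
$S$, it would take one value at no fewer than
$q^\delta/(2N)-dEq^{\delta-1}\geq|X|/C$ points of $X$. So $f$ is not
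constant on $S$.

By the exchange property, there is $i\in\Omega$ such that $f$ is
transcendental over the field generated by the $x_l$ with
$l\in\Omega-\{i\}$. These coordinates give a map $S\ra\Aa^{\delta-1}$
whose fibres are smooth curves. The degrees of the components of any
fibre add up to at most $d$.

We first discard the components on which $f$ could be constant. For
$j\notin\Omega$, equation~\eqref{eq-mult} and $p>d$ show that some
iterated derivative $\widetilde F_j$ of $F_j$ in $x_j$ vanishes on $S$,
while $\partial\widetilde F_j/\partial x_j$ is invertible on $S$. The
$n-1$ forms $dx_l$ ($l\in\Omega-\{i\}$) and $d\widetilde F_j$
($j\notin\Omega$) are independent at every point of $S$, and they cut out
the tangent line to the fibre. Their determinant together with $df$ is
$\Delta/f_2^2$, for a polynomial $\Delta$ of degree at most $2E+d$.

On each component of the geometric generic fibre, $f$ is non-constant of
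degree at most $dE<p$, hence separable. So $\Delta$ is non-zero on $S$.
The components of fibres on which $f_2\Delta$ vanishes identically
therefore contain at most $d(3E+d)q^{\delta-1}$ rational points in all.

Let $\Gamma$ be any other component of a fibre which has a rational
point, and let $\nu$ be its degree. It is geometrically irreducible, and
on it $0<\deg f\leq\nu E<p$. If $g_2$ vanishes on $\Gamma$, there is
nothing to sum. If $g_1$ vanishes on $\Gamma$, then $\chi(g)$ is
constant, and we may replace $g_1$ by $g_2$.

Remove the zeros of $f_2g_1g_2$ from $\Gamma$. The punctures of the
resulting curve lie at infinity or over zeros of
$f_2g_1g_2\prod_{j\in\Omega}F_j$. So $z\leq\nu(1+3E+d)$, while
$2\mathsf g-2\leq\nu^2-3\nu$. By Lemma~\ref{lm-curve}, and counting the
zeros of $g_1$ trivially, the contribution of $X\cap\Gamma$ is at most
$7\nu dE\sqrt{Nq}$.

Summing over components, fibres and cells, and adding the discarded
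points and the cells of smaller dimension, we obtain the bound
$12d^3E\sqrt Nq^{\delta-1/2}$. By~\eqref{eq-size}, this is at most
$CEq^{-1/2}|X|$.
\end{proof}

\section{Application: the cost of defining an interval}

The main point is that a very short interval defines all the others. We
code integers by patterns of quadratic residues, a device which goes back
to Duret~\cite{duret} and is used for sets of logarithmic size by
Zou~\cite{zou}. We then match each integer with its residue class, by
checking that the same shifts of both are squares.

\begin{proposition}\label{pr-order}
There is a formula $\theta(x,y)$ in the language of rings with an extra
unary predicate $I$, with the following property. If $p$ is a large
enough prime, $\log p\leq M\leq p/2$ and $I=[0,M)$, then $\theta$ defines
the order $0\prec1\prec\dots\prec p-1$ on $\Fp_p$.
\end{proposition}

\begin{proof}
In this proof, ``definable'' means defined by a formula independent of
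$p$ and $M$, with parameters which may depend on them. It is enough to
show that $\prec$ is definable in this sense. Indeed, $\prec$ is the only
strict linear order in which $x$ precedes $x+1$ for all $x\neq-1$. That a
formula defines such an order is a first-order condition on its
parameters, which can therefore be quantified away.

\emph{Step 1: small integers.} Let $\ell=\lfloor\frac14\log_2p\rfloor$,
so that $\ell\leq M$. The set $[0,\ell)=I\cap(I+\ell-M)$ is definable.
Using expansions in base $\ell$, so is $[0,\ell^\kappa)$ for any fixed
$\kappa$. For large $p$, the graphs of the field operations on this set
are those of the integers. So any relation on integers given by an
arithmetic formula with bounded quantifiers is definable on $[0,\ell^3)$.
By Bennett's theorem~\cite[Ch.~V, \S3]{hp}, the relation $w=2^j$ is of
this kind. Hence so is ``the $j$-th binary digit of $u$ is $1$''.

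\emph{Step 2: large integers.} Let $K=2^{16\ell}$, so that $K>p^3$ for
large $p$. A tuple $(s_0,\dots,s_{15})\in\Fp_p^{16}$ \emph{codes} the
integer
$$
\sum_{0\leq i<16}\ \sum_{0\leq j<\ell}\lambda(s_i+j)2^{i\ell+j}\in[0,K).
$$
Since $2^{-\ell}p\geq p^{3/4}$, every integer in $[0,K)$ has a code,
by~\eqref{eq-pattern}. So we can quantify over these integers and read
their binary digits. Comparing digits, we can define equality and order
between them.

Let $W$ be the least power of $2$ with $W\geq64\ell$. By Step 1, the
digits $u_0,u_1,\dots$ in base $W$ of a coded integer $U$ are definable,
as small integers. For $0\leq a<w\leq W$, we claim that
$U\equiv a\pmod w$ if and only if there is $V\in[0,K)$ whose digits $v_i$
in base $W$ satisfy
$$
v_0\equiv a,\qquad v_i\equiv Wv_{i+1}+u_i\pmod w
\quad(0\leq i<16\ell).
$$
Indeed, by descending induction these conditions give
$v_i\equiv\lfloor U/W^i\rfloor$. Conversely, take for $v_i$ the least
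non-negative residue of $\lfloor U/W^i\rfloor$ modulo $w$. Then $V<K$,
because $K$ is a power of $2$ and $v_i\leq u_i$ for the last $i$ with
$W^i<K$. So the residues of coded integers modulo all $w\leq W$ are
definable.

Now let $U,U'\in[0,K)$ and $j\in[0,\ell)$. The integer $U+U'+j$ is a
square modulo $p$ if and only if there are $Y,Y',Z\in[0,K)$ with
$$
U+U'+j+pY=Z^2+pY'.
$$
Both sides are less than $3K^2$, and
$\operatorname{lcm}(1,\dots,W)\geq2^{W-1}>3K^2$. So the equation holds if
and only if it holds modulo every $w\leq W$. Taking a code of $p$ as a
parameter, we conclude that the relation ``$U+U'+j$ is a square modulo
$p$'' is definable.

\emph{Step 3: matching.} Let $x\neq y$ in $\Fp_p$, and put
$\nu=\lfloor\ell/3\rfloor$, so that $2^\nu\asymp p^{1/12}$. We can choose
$\nu$ indices $j<\ell$ for which the $2\nu$ elements $x+j$, $y+j$ are
distinct, since each choice excludes at most two others.
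By~\eqref{eq-pattern}, the number of $t$ with
$\lambda(x+t+j)=\lambda(y+t+j)$ for all $j<\ell$ is at most
$$
2^\nu\bigl(4^{-\nu}p+O(\nu\sqrt p)\bigr)\ll p^{11/12}.
$$
There are fewer than $p^2$ pairs $(x,y)$, and $25/12>2$. So for large $p$
there exist $t_1,\dots,t_{25}\in\Fp_p$ such that the map
$$
x\longmapsto\bigl(\lambda(x+t_i+j)\bigr)_{i\leq25,\ j<\ell}
$$
is injective. Take as parameters the $t_i$, together with codes of
integers $U_i\in[0,p)$ representing them. A coded integer $U\in[0,p)$
represents $x\in\Fp_p$ if and only if, for all $i\leq25$ and $j<\ell$,
$$
\lambda(x+t_i+j)=1\iff U+U_i+j\text{ is a square modulo }p .
$$
This relation between $U$ and $x$ is definable by Step 2. It carries the
order of the coded integers to $\prec$.
\end{proof}

We shall use the fact that an interval $J\subset\Fp_p$ with
$h=\min(|J|,p-|J|)$ satisfies
\begin{equation}\label{eq-geom}
\Bigl|\sum_{x\in J}e\Bigl(\frac xp\Bigr)\Bigr|
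=\frac{\sin(\pi h/p)}{\sin(\pi/p)}\geq\frac{2h}\pi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-sharp} (2)]
The formula $\neg\theta(x+x,x)$ defines $\{0,\dots,(p-1)/2\}$ whenever
Proposition~\ref{pr-order} applies. Let $r_0$ be its constant in ($*$).
For $r\geq r_0$, put $M=\lfloor D/r_0\rfloor^{2^{r-r_0}}$, and choose a
prime $p$ with $e^M/2<p\leq e^M$. If $D_0$ is large, the proposition
applies, and by ($*$) this interval is defined by a formula of complexity
$(r,D)$. By~\eqref{eq-geom}, the sum over it has modulus at least
$p/4\geq\exp(\sqrt M)\sqrt p$. Finally,
$\sqrt M\geq D^{2^{r-r_0-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-interval}]
Passing to the complement, we may assume that $J=a+[0,h)$ with $h<p/2$.

For the upper bounds we may assume that $p$ is large. The finitely many
other cases are handled by listing the elements of $J$, after enlarging
$D_0$. Let $k$ be least such that $M=2^{2^k}\geq T$. Then
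$k=\log_2\log T+O(1)$ and $M<T^2\leq p/2$. If $h\leq\log p$, then $J$ is
the intersection of two translates of $[0,M)$. Otherwise $M\geq\log p$,
and $J$ is defined by $\theta(x-a,h)$, by Proposition~\ref{pr-order}. In
both cases ($*$) gives a formula of complexity $(k+O(1),O(1))$, and one
of length $O(k)$.

Conversely, suppose that $J$ is defined by a formula of complexity
$(r,D)$, and assume that $h>d_r$ and $p\geq N_r^5$. Then
$h\geq p/(2N_r)$ by Corollary~\ref{cor-gap}. Combining~\eqref{eq-geom}
with the bound obtained in the proof of Theorem~\ref{th-one}, we get
$p/(\pi N_r)\leq N_r\sqrt p$. This contradicts $p\geq N_r^5$. Hence
$h\leq d_r$ or $\log p<5d_r^2$, and in either case
$$
T\leq D^{7\cdot2^r}.
$$
This gives $r\geq\log_2\log T-\log_2(7\log D)$. For a formula of length
$L$, taking $r=D=L$ gives $L\gg\log\log T$.
\end{proof}

\section*{Appendix: index of notation}

\begin{tabular}{lcl}
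$(r,D)$&:&Complexity of a formula (Section~\ref{sec-formulas})\\
$\lambda$&:&Indicator function of the squares (Example~\ref{ex-bent})\\
$\ini$&:&Coefficient of the lowest power of $\eps$
(Section~\ref{sec-decomp})\\
$P^*$, $P_j$&:&Projection of a polynomial, and its iterates\\
$Q$, $S_\alpha$&:&An admissible polynomial and its pieces\\
$\bar c$&:&Class function obtained by summing along fibres
(Lemma~\ref{lm-fibres})\\
$d_j$&:&$D^{3\cdot2^j-1}$, the bound for degrees at rank $j$\\
$N_j$&:&$\exp(d_j^2)$, the bound for orders of covers at rank $j$
\end{tabular}

\end{document}
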